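\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Elliptic Kato constant and sharp isoperimetry]{Elliptic Kato constant, Minkowski inequality and sharp isoperimetric constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Impera, Rimoldi and Veronelli proved an isoperimetric inequality on complete $n$-manifolds with asymptotic volume ratio $\beta>0$ whose Ricci curvature has elliptic Kato constant $k_\infty<\frac1{n-2}$. Their constant is sharp only in the limit $k_\infty\to0$. We show that, in the whole optimal range $k_\infty<\frac{n-1}{n-2}$, the isoperimetric constant is at least $(1-\frac{n-2}{n-1}k_\infty)^{(n-1)/n}$ times the isoperimetric constant at infinity, and that this factor is sharp for every value of $k_\infty$. If the Green potential of $\Ric_-$ vanishes at infinity, this gives the sharp constant $n\beta^{1/n}(1-\frac{n-2}{n-1}k_\infty)^{(n-1)/n}$. In general this formula needs a correction, which we provide, and which is optimal to first order in $k_\infty$ when $n\ge4$. The main tool is a sharp Minkowski inequality, obtained from an inverse mean curvature flow weighted by a negative power of the gauge function.
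\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric constant of a complete non-compact Riemannian manifold $(M^n,g)$ is
\[
\I(M)\doteq\inf_\Omega\frac{\Area(\partial\Omega)}{\vol(\Omega)^{(n-1)/n}},
\]
where $\Omega$ ranges over bounded open sets with smooth boundary. By the coarea formula it is also the best constant in the $L^1$-Sobolev inequality, \cite{FF}. When $\Ric\ge0$ its value is known: $\I(M)=n\beta^{1/n}$, with $\beta=\lim_{r\to\infty}r^{-n}\vol(B_r)$. This is a theorem of S. Brendle \cite{Br}, whose proof develops the ABP method of X. Cabr\'e \cite{Cab}; see also \cite{AFM} for $n=3$ and \cite{BK} for another proof. In this paper we study how much of this value can be lost because of negative curvature.

\subsection{Isoperimetric inequalities under a Kato condition}
Let $\Ric_-$ be the negative part of the lowest eigenvalue of the Ricci tensor. Suppose that $M$ is non-parabolic, with minimal positive Green kernel $G$, and set
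\[
\K(x)\doteq\int_MG(x,y)\Ric_-(y)\,d\vol(y),\qquad k_\infty\doteq\sup_M\K,\qquad k_e\doteq\limsup_{x\to\infty}\K(x).
\]
The number $k_\infty$ is the \emph{elliptic Kato constant} of $M$, \cite{Ca}. Clearly $0\le k_e\le k_\infty$. D. Impera, M. Rimoldi and G. Veronelli \cite[Theorem 1.1]{IRV} proved that, if $k_\infty<\frac1{n-2}$ and the volume condition \eqref{e:AVR} below holds, then
\begin{equation}\label{e:IRV}
\I(M)\ge n\beta^{\frac1n}\left(1-(n-2)k_\infty\right)^{\frac{4(n-1)}{n(n-2)}}.
\end{equation}
Their proof runs the ABP method after a conformal change inspired by \cite{CMT}. Together with S. Pigola they later removed the smallness condition, with a constant depending on $M$, when the negative part of the sectional curvature decays fast enough, \cite{IPRV}. We know of no earlier bound in terms of $k_\infty$ which is sharp for a positive value of $k_\infty$.

Throughout the paper we write
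\[
\gamma\doteq\frac{n-1}{n-2},\qquad n'\doteq\frac n{n-1}.
\]
Our main result is the following.

\begin{theorem}\label{th:main}
Let $(M^n,g)$, $n\ge3$, be a complete non-parabolic Riemannian manifold with $k_\infty<\gamma$, and assume that for some $o\in M$
\begin{equation}\label{e:AVR}
\limsup_{r\to\infty}\frac{\vol(B_r(o))}{r^n}\ge\beta>0.
\end{equation}
Then
\begin{equation}\label{e:main}
\I(M)\ge C_*\doteq n\beta^{\frac1n}\left(1-\frac{k_\infty}\gamma\right)^{\frac{n-1}n}\left(1-\frac{k_e}\gamma\right)^{\gamma}.
\end{equation}
Equivalently, for every compact domain $\Omega$ with smooth boundary and every positive smooth function $h$ on $\Omega$,
\[
C_*\left(\int_\Omega h^{\frac n{n-1}}\,d\vol\right)^{\frac{n-1}n}\le\int_\Omega|\nabla h|\,d\vol+\int_{\partial\Omega}h\,d\vol_{n-1}.
\]
\end{theorem}

Since $k_e\le k_\infty$, we always have
\begin{equation}\label{e:worst}
\I(M)\ge n\beta^{\frac1n}\left(1-\frac{k_\infty}\gamma\right)^{\frac{2(n-1)^2}{n(n-2)}}.
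\end{equation}
By Bernoulli's inequality, the factor multiplying $n\beta^{1/n}$ here is at least the square root of the one in \eqref{e:IRV}, and the range of $k_\infty$ is $n-1$ times larger. The last factor in \eqref{e:main} disappears when the negative curvature decays, in particular in both settings of \cite[Theorem 1.2]{IRV}.

\begin{corollary}\label{co:asymp}
In the assumptions of Theorem \ref{th:main}, suppose that $\Ric_-\le\lambda(d(o,\cdot))$ for a non-increasing function $\lambda:[0,\infty)\to[0,\infty)$ with $\int_0^\infty s\lambda(s)\,ds<\infty$. Then $k_e=0$, and therefore
\begin{equation}\label{e:sharp}
\I(M)\ge n\beta^{\frac1n}\left(1-\frac{n-2}{n-1}k_\infty\right)^{\frac{n-1}n}.
\end{equation}
\end{corollary}

\subsection{About the sharpness of the constant}
Let $\omega_n$ be the volume of the Euclidean unit ball.

\begin{theorem}\label{th:examples}
Let $n\ge3$, $0<k<\gamma$ and $\eps>0$.
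\begin{itemize}
\item[(a)] For every $\beta\in(0,\omega_n]$ there is a complete non-parabolic metric on $\R^n$ satisfying \eqref{e:AVR}, with $\Ric_-$ compactly supported, $k_e=0$, $k_\infty<k$ and
\[
\I\le(1+\eps)\,n\beta^{\frac1n}(1-k/\gamma)^{\frac{n-1}n}.
\]
\item[(b)] If $n\ge4$, there is a complete non-parabolic metric on $\R^n$ satisfying \eqref{e:AVR} for some $\beta>0$, with $k_\infty\le k$ and
\[
\I\le(1+\eps)\,n\beta^{\frac1n}(1-k/\gamma)^{\frac{n-1}n}e^{-k}.
\]
\item[(c)] There is a complete non-parabolic metric on $\R^n$ satisfying \eqref{e:AVR} for some $\beta>0$, with $k_\infty=\gamma$ and $\I=0$.
\end{itemize}
\end{theorem}

Thus \eqref{e:sharp} is sharp in every dimension and for every value of $k_\infty$, and the range $k_\infty<\gamma$ cannot be enlarged. One might expect \eqref{e:sharp} to hold with no condition at infinity, but (b) shows that this is false. Since $(1-k/\gamma)^\gamma=e^{-k}+O(k^2)$, it also shows that for $n\ge4$ the best factor in \eqref{e:worst} is $1-\frac{2(n-1)}nk_\infty+O(k_\infty^2)$. We do not determine the second order term, and we leave open whether the last factor in \eqref{e:main} is needed for $n=3$.

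In example (b), very thin shortcuts enlarge the geodesic balls, hence $\beta$, and do not increase $\I$. It is then natural to measure the size of $M$ at infinity by an isoperimetric quantity. Define the \emph{isoperimetric constant at infinity} $\I_\infty(M)$ as the supremum of the numbers $c\ge0$ such that, as $R\to\infty$,
\begin{equation}\label{e:Iinf}
\Area(\partial\Omega)\ge c\,\vol(\Omega)^{\frac{n-1}n}-o(R^{n-1})
\end{equation}
uniformly over smooth open sets $\Omega\Subset B_R(o)$. This number depends neither on $o$ nor on the metric in a compact set, and $\I\le\I_\infty$. Theorem \ref{th:main} is the combination of the two inequalities below. By Theorem \ref{th:examples}(a), the first one is sharp for every $k_\infty$, and it needs no condition on $k_e$.

\begin{theorem}\label{th:intrinsic}
In the assumptions of Theorem \ref{th:main},
\[
\I(M)\ge\left(1-\frac{k_\infty}\gamma\right)^{\frac{n-1}n}\I_\infty(M)\qquad\text{and}\qquad\I_\infty(M)\ge n\beta^{\frac1n}\left(1-\frac{k_e}\gamma\right)^\gamma.
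\]
\end{theorem}

\subsection{A key step: a Minkowski inequality via a weighted flow}
The condition $k_\infty<\gamma$ provides a bounded function $u\ge1$ with $-\gamma\Delta u\ge\Ric_-u$. The coefficient $\gamma$ is known to be critical for spectral Ricci bounds on closed manifolds, by the work of Bour and Carron \cite{BC} and of Antonelli and Xu \cite{AX}. The latter authors weigh areas by $u^\gamma$ and volumes by $u^{2/(n-2)}$. We first prove a non-compact isoperimetric inequality with their weights, using the ABP method and the comparison geometry of Wylie and Yeroshkin \cite{WY}; see \cite{FS} for a related ABP argument. Removing the weights from this inequality gives \eqref{e:main} with the worse exponent $\gamma$ in place of $\frac{n-1}n$, so we use it only for preliminary and asymptotic estimates.

The sharp exponent comes from the next result. Here $H$ is the mean curvature (the sum of the principal curvatures for the outer normal $\nu$), $P$ is the perimeter, and $P^*(\Omega)\doteq\inf\{P(E):E\supset\Omega\text{ bounded}\}$.

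\begin{theorem}\label{th:mink}
In the assumptions of Theorem \ref{th:main}, every bounded open set $\Omega$ with smooth boundary satisfies
\[
\int_{\partial\Omega}H_+\,d\vol_{n-1}\ge\frac{n-1}n\left(1-\frac{k_\infty}\gamma\right)\I_\infty(M)^{\frac n{n-1}}\,P^*(\Omega)^{\frac{n-2}{n-1}}.
\]
\end{theorem}

For $\Ric\ge0$ the sharp Minkowski inequality is due to Benatti, Fogagnolo and Mazzieri \cite{BFM}. The new point is to weigh areas by the \emph{reciprocal} $u^{-\gamma}$. Set $\psi=\gamma\log u$. Formally, if $\Sigma$ moves with speed $1/(H-\partial_\nu\psi)$, then
\[
\left(\int_\Sigma e^{-\psi}\right)^{-1/\gamma}\int_\Sigma(H+\partial_\nu\psi)
\]
does not increase. Note the opposite signs in the speed and in the integrand. Since $\psi$ is superharmonic, $\int_\Sigma\partial_\nu\psi\le0$, so removing the weight from this quantity costs just a factor $\sup u$. To make this rigorous we follow R. Moser \cite{Mos} and approximate the weak inverse mean curvature flow of \cite{HI} by $p$-harmonic functions. We then pass from Theorem \ref{th:mink} to Theorem \ref{th:intrinsic} by testing on a minimizer, in the spirit of Kleiner \cite{Kl}.

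\subsection{Structure of the paper}
Section \ref{sec:gauge} contains the weighted isoperimetric inequality and the behaviour of $u$ at infinity. Theorem \ref{th:mink} is proved in Section \ref{sec:mink}, using estimates on $p$-capacitary potentials whose proof is deferred to Section \ref{sec:pot}. In Section \ref{sec:iso} we deduce Theorems \ref{th:main} and \ref{th:intrinsic} and Corollary \ref{co:asymp}. The examples are built in Section \ref{sec:ex}.

\subsection*{Convention} Manifolds are connected and without boundary. We write $B_R=B_R(o)$ and $Gf=\int_MG(\cdot,y)f(y)\,d\vol(y)$, and we omit Riemannian measures from integrals. The letter $C$ stands for positive constants which may vary from line to line. Outside Section \ref{sec:ex}, $M$ satisfies the assumptions of Theorem \ref{th:main}.

\section{The gauge function and a weighted isoperimetric inequality}\label{sec:gauge}

Fix $\eps>0$ with $k_\infty+\eps<\gamma$, and set
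\[
U\doteq\left(1-\frac{k_\infty+\eps}\gamma\right)^{-1}.
\]
The following is a smooth version of the usual gauge lemma; compare \cite{Ca} and \cite[Lemma 3.2]{IRV}.

\begin{lemma}\label{lem:gauge}
There are smooth functions $V\ge\Ric_-$ and $u$ such that $GV\le\K+\eps$, $1\le u\le U$ and $u=1+\gamma^{-1}G(Vu)$.
\end{lemma}

\begin{proof}
By the maximum principle, $G\chi$ is bounded for every $0\le\chi\in C_c^\infty(M)$. Summing small multiples of the elements of a partition of unity, we get a smooth $e>0$ with $Ge\le\eps$. Take a smooth $V$ with $\Ric_-\le V\le\Ric_-+e$. The positive operator $f\mapsto\gamma^{-1}G(Vf)$ has norm at most $1-U^{-1}$ on $L^\infty$. Its Neumann series, applied to the constant $1$, defines $u$, which is smooth by elliptic regularity.
\end{proof}

Set $\psi\doteq\gamma\log u$. Then $1\le e^\psi\le U^\gamma$ and
\begin{equation}\label{e:psi}
-\Delta\psi=V+\gamma^{-1}|\nabla\psi|^2.
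\end{equation}
Consider the complete metric $\tilde g\doteq e^{2\psi}g$, the function $F\doteq(n-2)\psi=(n-1)\log u$, and the measure $\m\doteq e^{-F}\vol_{\tilde g}=e^{2\psi}\vol$. The formulas for a conformal change give $\widetilde\Ric+\widetilde{\mathrm{Hess}}\,F=\Ric-(\Delta\psi)g-(n-2)\,d\psi\otimes d\psi$. Hence, by \eqref{e:psi},
\begin{equation}\label{e:CD}
\widetilde\Ric+\widetilde{\mathrm{Hess}}\,F+\frac{dF\otimes dF}{n-1}=\Ric-(\Delta\psi)g-\gamma^{-1}d\psi\otimes d\psi\ge0.
\end{equation}
This is the curvature condition of \cite{WY}, and the next lemma is their Riccati comparison.

\begin{lemma}\label{lem:riccati}
Let $c(s)$ be a $\tilde g$-geodesic, and let $y(s)>0$ be such that $\theta\doteq(n-1)y'/y+(F\circ c)'$ satisfies
\begin{equation}\label{e:theta}
\theta'\le-\frac{\theta^2}{n-1}-\widetilde\Ric(c',c').
\end{equation}
Then $u(c)^2y'$ is non-increasing.
\end{lemma}

\begin{proof}
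Write $F$ for $F\circ c$. By \eqref{e:CD} and \eqref{e:theta}, $(n-1)(\theta'-F'')\le(F')^2-\theta^2$. This reads $y''\le-\frac2{n-1}F'y'$, and $e^{2F/(n-1)}=u^2$.
\end{proof}

Let $\tilde B_r$ be the $\tilde g$-ball centered at $o$, and set
\[
\tilde\beta\doteq\limsup_{r\to\infty}r^{-n}\m(\tilde B_r),\qquad u_e\doteq\limsup_{x\to\infty}u(x).
\]
For every $a>u_e^\gamma$ we have $d_{\tilde g}(o,\cdot)\le a\,d(o,\cdot)+C_a$. As $\m\ge\vol$, it follows that
\begin{equation}\label{e:betatilde}
\tilde\beta\ge u_e^{-n\gamma}\beta>0.
\end{equation}

\begin{proposition}\label{pr:ABP}
Every bounded open set $\Omega$ with smooth boundary satisfies
\[
\int_{\partial\Omega}u^\gamma\ge n\tilde\beta^{\frac1n}\left(\int_\Omega u^{\frac2{n-2}}\right)^{\frac{n-1}n}.
\]
In particular, $\I(M)>0$.
\end{proposition}

\begin{proof}
We may assume that $\Omega$ is connected. Note that $\frac2{n-2}=2\gamma-2$. Define $\lambda$ by $n\lambda\int_\Omega u^{2\gamma-2}=\int_{\partial\Omega}u^\gamma$, and solve
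\[
\Delta\varphi=n\lambda u^{2\gamma-2}\quad\text{in }\Omega,\qquad\partial_\nu\varphi=u^\gamma\quad\text{on }\partial\Omega.
\]
In the rest of the proof all geometric objects refer to $\tilde g$. Then $\varphi$ has normal derivative $1$ and satisfies $\tilde\Delta\varphi-\tilde g(\tilde\nabla F,\tilde\nabla\varphi)=n\lambda u^{-2}$.

Let $\Phi_r(x)=\exp_x(r\tilde\nabla\varphi(x))$. Let $A_r$ be the set of $x\in\Omega$ such that $|\tilde\nabla\varphi(x)|<1$ and the function $r\varphi+\frac12d_{\tilde g}(\cdot,\Phi_r(x))^2$ is at least $r\varphi(x)+\frac12r^2|\tilde\nabla\varphi(x)|^2$ on $\overline\Omega$. We use two facts from \cite[Section 2]{Br}, whose proofs need no curvature assumption. First, $\Phi_r(A_r)$ contains every point whose distance from all points of $\overline\Omega$ is less than $r$. Second, for $x\in A_r$, the matrix $\mathsf P(s)$ of Jacobi fields along $c(s)=\Phi_s(x)$ with $\mathsf P(0)=I$ and $\mathsf P'(0)=\widetilde{\mathrm{Hess}}\,\varphi(x)$ is invertible for $0\le s<r$.

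Use a parallel orthonormal frame such that $c'$ is a multiple of the first vector. The symmetric matrix $Q=\mathsf P^{-1}\mathsf P'$ solves $Q'=-Q^2-S$, where $S_{11}=0$ and $\operatorname{tr}S=\widetilde\Ric(c',c')$. So $Q_{11}'\le-Q_{11}^2$, while $\theta=\sum_{i\ge2}Q_{ii}$ satisfies \eqref{e:theta}. Define $\ell$ and $y$ by
\[
\ell'=Q_{11}\ell,\qquad(n-1)y'=(\theta-(F\circ c)')y,\qquad\ell(0)=y(0)=1.
\]
The Jacobian of $\Phi_s$ at $x$ with respect to $\m$ is $\ell y^{n-1}$, and $\ell'(0)+(n-1)y'(0)=n\lambda u(x)^{-2}$. The function $\ell$ is concave, and by Lemma \ref{lem:riccati}
\[
0<y(s)\le1+y'(0)\int_0^s\frac{u(x)^2}{u(c(\tau))^2}\,d\tau,\qquad0\le s<r.
\]
Therefore $ry'(0)\ge-U^2$ and $y\le u(x)^2(1+ry'(0)_+)$. By the arithmetic-geometric mean inequality, the Jacobian of $\Phi_r$ at $x$ is at most
\[
u(x)^{2n-2}(1+r\ell'(0))(1+ry'(0)_+)^{n-1}\le u(x)^{2n-2}\left(1+U^2+r\lambda u(x)^{-2}\right)^n.
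\]
Integrate over $A_r$ with respect to $\m=u^{2\gamma}\vol_g$, divide by $r^n$ and let $r\to\infty$. We get $\tilde\beta\le\lambda^n\int_\Omega u^{2\gamma-2}\,d\vol_g$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:green}
There is a constant $C$ such that, for all $x\ne y$ and $r>0$,
\[
C^{-1}r^n\le\vol(B_r(x))\le Cr^n,\qquad C^{-1}d(x,y)^{2-n}\le G(x,y)\le Cd(x,y)^{2-n}.
\]
\end{lemma}

\begin{proof}
The lower volume bound follows from $\I(M)>0$. Let $J(s)$ be the volume density of $\tilde g$ in polar coordinates along a unit speed minimizing $\tilde g$-geodesic $c$. Lemma \ref{lem:riccati} applies to $y=(e^{-F}J)^{1/(n-1)}$. So $y$ is a concave function of $\tau=\int_0^su(c)^{-2}$ which vanishes at $0$, and $y/\tau$ is non-increasing. Since $U^{-2}s\le\tau\le s$,
\begin{equation}\label{e:J}
s_2^{1-n}J(s_2)\le Cs_1^{1-n}J(s_1)\qquad\text{for }s_1\le s_2,
\end{equation}
up to the cut locus. As $g$ and $\tilde g$ are bi-Lipschitz equivalent, the upper volume bound follows.

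Next, let $B$ be a $\tilde g$-ball of radius $r$. For $x,z\in B$ let $c_{xz}:[0,1]\to2B$ be a minimizing $\tilde g$-geodesic from $x$ to $z$. For $s\in[\frac12,1]$ the map $z\mapsto c_{xz}(s)$ is injective off the cut locus of $x$, and its Jacobian is bounded below by \eqref{e:J}. Using the symmetry in $x$ and $z$ we get, in the metric $\tilde g$,
\[
\int_B\!\int_B|f(x)-f(z)|^2\le8r^2\int_B\!\int_B\!\int_{1/2}^1|\tilde\nabla f|^2(c_{xz}(s))\,ds\le Cr^2\vol_{\tilde g}(B)\int_{2B}|\tilde\nabla f|^2.
\]
Thus $(M,g)$ is volume doubling and satisfies a scale-invariant weak Poincar\'e inequality. By the theorem of Grigor'yan and Saloff-Coste \cite[Chapter 5]{SC}, these two properties imply two-sided Gaussian bounds for the heat kernel. Integrating them in time gives the bounds on $G$.
\end{proof}

\begin{lemma}\label{lem:infinity}
We have $u_e\le(1-(k_e+\eps)/\gamma)^{-1}$ and, as $R\to\infty$,
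\begin{equation}\label{e:small}
\int_{B_R}(u-1)=o(R^n),\qquad\int_{B_R}|\nabla\psi|^2=o(R^{n-2}).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:green}, the potential of a bounded function with compact support vanishes at infinity. So the equation $u=1+\gamma^{-1}G(Vu)$ gives $u_e\le1+\gamma^{-1}(k_e+\eps)u_e$.

Let $\mu=(-\Delta u)\vol\ge0$ and $\delta(R)=\int_M(R+d(o,\cdot))^{2-n}d\mu$. Since $u(o)$ is finite, so is $\delta(1)$, and $\delta(R)\to0$ by dominated convergence. Clearly $\mu(B_R)\le CR^{n-2}\delta(R)$. Moreover $\int_{B_R}G(\cdot,y)\le CR^n(R+d(o,y))^{2-n}$, whence $\int_{B_R}(u-1)\le CR^n\delta(R)$. Finally, let $\xi$ be a cut-off function between $B_R$ and $B_{2R}$ with $|\nabla\xi|\le2/R$. Then
\[
\int\xi^2|\nabla u|^2\le2\int\xi^2(u-1)\,d\mu+4\int(u-1)^2|\nabla\xi|^2\le CR^{n-2}\delta(2R).\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:Iinf}
We have $n\beta^{1/n}(1-k_e/\gamma)^\gamma\le\I_\infty<\infty$. Moreover,
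\begin{equation}\label{e:asob}
\int e^{-\psi}|\nabla f|\ge\I_\infty\|f\|_{n'}-o(R^{n-1})
\end{equation}
uniformly over Lipschitz functions $f:M\to[0,1]$ with compact support in $B_R$.
\end{proposition}

\begin{proof}
By the coarea formula, \eqref{e:Iinf} is equivalent to the inequality
\begin{equation}\label{e:Iinf2}
\int|\nabla f|\ge c\|f\|_{n'}-o(R^{n-1})
\end{equation}
for all such $f$. In view of the volume bounds, $\I_\infty$ is finite and \eqref{e:Iinf2} holds with $c=\I_\infty$. By \eqref{e:small} and H\"older's inequality,
\[
\int_{B_R}|\nabla\psi|+\|1-e^{-\psi}\|_{L^{n'}(B_R)}=o(R^{n-1}).
\]
Thus \eqref{e:Iinf2}, applied to $e^{-\psi}f$, gives \eqref{e:asob}.

Proposition \ref{pr:ABP} and the coarea formula give $\int e^\psi|\nabla f|\ge n\tilde\beta^{1/n}\|f\|_{n'}$. Applying this to $e^{-\psi}f$ we obtain \eqref{e:Iinf2} with $c=n\tilde\beta^{1/n}$. By \eqref{e:betatilde} and Lemma \ref{lem:infinity}, $\I_\infty\ge n\beta^{1/n}(1-(k_e+\eps)/\gamma)^\gamma$, and $\eps$ is arbitrary.
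\end{proof}

\section{Proof of Theorem \ref{th:mink}}\label{sec:mink}

Filling in the bounded components of $M\setminus\overline\Omega$ removes components of $\partial\Omega$ and does not decrease $P^*(\Omega)$. We may thus assume that there are none. Set $\Sigma=\partial\Omega$. For $1<p\le\frac54$ write $q=p-1$. \emph{In this section and in Section \ref{sec:pot}, constants do not depend on $p$.} The next proposition is proved in Section \ref{sec:pot}.

\begin{proposition}\label{pr:pot}
There is a proper continuous function $t=t_p:M\to[0,\infty)$, vanishing exactly on $\overline\Omega$, with the following properties. It is $C^1$ on $M\setminus\Omega$, and it is smooth there, up to $\Sigma$, wherever $\sigma\doteq|\nabla t|>0$. It is a weak solution of
\begin{equation}\label{e:eq}
\dv\left(e^{-\psi-t}\sigma^{p-2}\nabla t\right)=0\qquad\text{in }M\setminus\overline\Omega.
\end{equation}
Moreover:
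\begin{itemize}
\item[(a)] $0<\sigma\le C$ on $\Sigma$, so that $A_p\doteq\int_\Sigma e^{-\psi}\sigma^q\le C$;
\item[(b)] $\int_{M\setminus\overline\Omega}\zeta(t)e^{-\psi}\sigma^p=A_p\int_0^\infty\zeta(s)e^sds$ for every bounded Borel function $\zeta$ with compact support;
\item[(c)] $\{t\le s\}\subset B_{Ce^{s/(n-p)}}$ for all $s\ge0$;
\item[(d)] for every $T>1$ there is $C_T$ such that $\sigma\le C_T$ on $\{1\le t\le T\}$.
\end{itemize}
\end{proposition}

The following lemma is the integrated form of the monotonicity described in the Introduction.

\begin{lemma}\label{lem:mono}
Let $0\le\zeta\in C_c^\infty((1,\infty))$ have integral $1$. Then
\[
\limsup_{p\to1}\int_M\zeta(t)e^{-t/\gamma}\left(\sigma^2+2\langle\nabla\psi,\nabla t\rangle\right)\le\int_\Sigma H_+.
\]
\end{lemma}

\begin{proof}
Fix $T$ with $\operatorname{supp}\zeta\subset(1,T)$ and let $D=\{0<t<T\}$. By (c), $D$ lies in a compact set independent of $p$, on which $V$ and $|\nabla\psi|$ are bounded. Set
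\[
w\doteq\sigma^{2q/\gamma},\qquad Z\doteq\sigma^2+2\langle\nabla\psi,\nabla t\rangle,\qquad E_p\doteq\int_Dw\sigma^2<\infty.
\]
Note that $q\le2q/\gamma\le2q\le\frac12$.

\emph{Step 1: a pointwise inequality.} Where $\sigma>0$, let $N=\nabla t/\sigma$, and let $H=\dv N$ and $\mathrm{II}$ be the mean curvature and the second fundamental form of the level sets. A subscript $N$ denotes the derivative in the direction $N$. Equation \eqref{e:eq} says that
\begin{equation}\label{e:H}
H+b=a,\qquad\text{where}\quad a\doteq\sigma+\psi_N,\quad b\doteq q\sigma_N/\sigma.
\end{equation}
Equivalently, $\dv(\sigma^qN)=\sigma^qa$. Recall that $\nabla_NN$ is the tangential part of $\nabla\log\sigma$, and that
\[
\dv(HN-\nabla_NN)=H^2-|\mathrm{II}|^2-\Ric(N,N)\le\gamma^{-1}H^2+V.
\]
Hence the vector field $Y\doteq w(HN-\nabla_NN)$ satisfies
\[
\langle\nabla\sigma,Y\rangle=w\sigma\left(\frac{Hb}q-|\nabla_NN|^2\right)\le\frac{w\sigma Hb}q\le\frac{w\sigma a^2}{4q}.
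\]
Since $\nabla w=\frac{2q}\gamma w\nabla\log\sigma$, we also get
\begin{equation}\label{e:divY}
\dv Y\le w\left(\frac{H^2+2Hb}\gamma+V\right)\le w\left(\frac{a^2}\gamma+V\right).
\end{equation}

\emph{Step 2: integration.} Let $\eta\ge0$ be smooth on $[0,\infty)$, supported in $[0,T)$, with $\eta(0)=1$. We write $\eta,\eta',\eta''$ for their compositions with $t$. For $0<2\delta<\min_\Sigma\sigma$, let $\chi=\chi(\sigma)$ be smooth, equal to $0$ for $\sigma\le\delta$ and to $1$ for $\sigma\ge2\delta$, with $0\le\chi'\le2/\delta$. The field $\eta\chi Y$ is smooth with compact support in $M\setminus\Omega$, and $\chi'\langle\nabla\sigma,Y\rangle\le C\delta^{2q/\gamma}/q$ on $D$. By the divergence theorem, \eqref{e:H} and \eqref{e:divY},
\[
-\int_\Sigma wH\le\int_D\eta'\chi w(\sigma a-q\sigma_N)+\int_D\eta\chi w\left(\frac{a^2}\gamma+V\right)+\frac{C\delta^{2q/\gamma}}q.
\]
To estimate the term containing $\sigma_N$, set $\Theta=\sigma^q\int_0^\sigma\chi(s)s^{2q/\gamma-q}ds$. Then $0\le\Theta\le w\sigma$ and $\dv(\Theta N)=\Theta a+\chi w\sigma_N$. Integrating by parts and using (a),
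\[
\left|\int_D\eta'\chi w\sigma_N\right|=\left|\eta'(0)\int_\Sigma\Theta+\int_D\Theta(\eta''\sigma+\eta'a)\right|\le C(1+E_p).
\]
We now let $\delta\to0$. With the convention that the integrands vanish where $\sigma=0$, we obtain
\begin{equation}\label{e:step2}
-\int_\Sigma wH\le\int_D\eta'w\sigma a+\int_D\eta w\left(\frac{a^2}\gamma+V\right)+Cq(1+E_p).
\end{equation}

\emph{Step 3: absorbing the curvature.} The function $\eta(t)$ equals $1$ on $\Omega$, and $\Delta\psi\le0$ there. So \eqref{e:psi} gives
\begin{equation}\label{e:step3}
\int_D\eta\left(V+\frac{|\nabla\psi|^2}\gamma\right)\le-\int_M\eta\,\Delta\psi=\int_D\eta'\langle\nabla\psi,\nabla t\rangle.
\end{equation}
On $D$ we have
\begin{gather*}
w\left(\frac{a^2}\gamma+V\right)\le\frac{wZ}\gamma+V+\frac{|\nabla\psi|^2}\gamma+C(w-1)_+,\\
w\sigma a+\langle\nabla\psi,\nabla t\rangle=wZ+(1-w)\langle\nabla\psi,\nabla t\rangle.
\end{gather*}
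Furthermore,
\begin{equation}\label{e:w}
(w-1)_++|w-1|\sigma\le4q(1+w\sigma^2),
\end{equation}
because $1-w\le2q|\log\sigma|$ if $\sigma\le1$, and $w-1\le2qw\sigma$ if $\sigma\ge1$. Inserting these relations and \eqref{e:step3} into \eqref{e:step2} yields
\begin{equation}\label{e:key}
\int_D\left(-\eta'-\frac\eta\gamma\right)wZ\le\int_\Sigma wH_++Cq(1+E_p).
\end{equation}

\emph{Step 4: choice of $\eta$.} If $\eta(s)=e^{-s/\gamma}\int_s^\infty\zeta_1$, then $-\eta'-\eta/\gamma=e^{-s/\gamma}\zeta_1$. Take first a smooth $\zeta_1\ge0$ supported in $[0,T)$, positive on $[0,1]$, with integral $1$. As $wZ\ge\frac14w\sigma^2-C$, inequality \eqref{e:key} together with (a) and (d) gives $E_p\le C+Cq(1+E_p)$. Thus $E_p\le C$ for $p$ close to $1$.

Now take $\zeta_1=\zeta$. By (d) and \eqref{e:w}, $|wZ-Z|\le Cq$ on the support of $\zeta(t)$. By (a), $\limsup_{p\to1}\sup_\Sigma w\le1$. The lemma follows from \eqref{e:key}.
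\end{proof}

\begin{proof}[Proof (of Theorem \ref{th:mink})]
We let $p\to1$ along a sequence such that $A_p$ converges to some $A$. For $0<\tau<1$, the coarea formula, H\"older's inequality, (b) and (c) give
\[
\tau U^{-\gamma}P^*(\Omega)\le\int_{\{0<t<\tau\}}e^{-\psi}\sigma\le\left(A_p(e^\tau-1)\right)^{1/p}C^{q/p}.
\]
Letting $p\to1$ and then $\tau\to0$, we find
\begin{equation}\label{e:A}
A\ge U^{-\gamma}P^*(\Omega)>0.
\end{equation}

Fix $L>0$ and $0\le\zeta_0\in C_c^\infty((0,L))$ with integral $1$. For $T>1$ put $\zeta(s)=\zeta_0(s-T)$. By (c) there is a constant $C_L$ such that, with $R=C_Le^{T/(n-1)}$, we have $\{t\le T+L+1\}\subset B_R$ for all $p$ close enough to $1$. In the rest of the proof, $o(1)$ is a quantity that vanishes when first $p\to1$ and then $T\to\infty$.

Since $R^{n-2}=Ce^{T/\gamma}$, \eqref{e:small} gives $\int\zeta(t)e^{-t/\gamma}|\nabla\psi|^2=o(1)$. By Lemma \ref{lem:mono} and Young's inequality,
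\begin{equation}\label{e:upper}
\int_M\zeta(t)e^{-t/\gamma}\sigma^2\le\int_\Sigma H_++o(1).
\end{equation}

Let $\mathcal V(s)=\vol(\{t\le s\})$. For $s\in[T,T+L]$ and $0<\tau<1$, apply \eqref{e:asob} to $f=\min\{1,(s+\tau-t)_+/\tau\}$. By H\"older's inequality and (b),
\[
\I_\infty\mathcal V(s)^{1/n'}\le\left(A_pe^{s+\tau}\right)^{1/p}\left(\frac{\vol(B_R)}\tau\right)^{q/p}+o(1)R^{n-1}.
\]
Here $R^{n-1}=Ce^T$ and $\tau$ is arbitrary. So $e^{-n's}\mathcal V(s)\le(A/\I_\infty)^{n'}+o(1)$ uniformly on $[T,T+L]$, and
\begin{equation}\label{e:volume}
\int_M\zeta(t)e^{-n't}=\int_0^\infty(n'\zeta-\zeta')e^{-n's}\mathcal V(s)\,ds\le\left(n'+\|\zeta_0'\|_1\right)\left(\frac A{\I_\infty}\right)^{n'}+o(1).
\end{equation}

Finally, $\gamma^{-1}+n'=2$. Hence (b), (d) and the Cauchy--Schwarz inequality give
\[
A_p^2=\left(\int_M\zeta(t)e^{-t-\psi}\sigma^p\right)^2\le C_{T+L}^{2q}\int_M\zeta(t)e^{-t/\gamma}\sigma^2\int_M\zeta(t)e^{-n't}.
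\]
We insert \eqref{e:upper} and \eqref{e:volume} and pass to the limit. As $L$ is free, $\|\zeta_0'\|_1$ can be taken arbitrarily small. Therefore
\[
\int_\Sigma H_+\ge\frac1{n'}\I_\infty^{n'}A^{1/\gamma}\ge\frac1{n'U}\I_\infty^{n'}P^*(\Omega)^{1/\gamma},
\]
by \eqref{e:A}. Letting $\eps\to0$ in the definition of $U$ completes the proof.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:intrinsic}}\label{sec:iso}

\begin{lemma}\label{lem:test}
Let $c>\I(M)^{n'}$. There is $P_0>0$ such that, for every $\delta>0$, some bounded open set $\Omega$ with smooth boundary satisfies
\[
P^*(\Omega)\ge P_0,\qquad\int_{\partial\Omega}H_+\le\frac c{n'}P_0^{1/\gamma}+\delta.
\]
\end{lemma}

\begin{proof}
Choose a bounded set $E_0$ with $P(E_0)^{n'}<c\,\vol(E_0)$, and $\chi\in C_c^\infty(M)$ with $0\le\chi\le1$ and $\chi=1$ on $E_0$. We minimize
\[
\mathcal F(E)=P(E)^{n'}-c\int_E\chi
\]
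among sets of finite volume and finite perimeter. Along a minimizing sequence the perimeters are bounded, and so are the volumes, because $\I(M)>0$. Local compactness and lower semicontinuity provide a minimizer $E$. As $\mathcal F(E)<0$, we have $P_0\doteq P(E)>0$.

Let $m(r)=\vol(E\setminus B_r)$. For almost every large $r$, comparison with $E\cap B_r$ gives $\I(M)m^{1/n'}\le P(E\setminus B_r)\le-2m'$. Hence $m$ vanishes eventually, and $E$ is bounded. Since $\chi\ge0$, every bounded $E'\supset E$ has $P(E')\ge P_0$. Moreover, every competitor $E'$ satisfies
\[
P(E)\le P(E')+cP_0^{1-n'}\vol(E\triangle E').
\]
By the regularity theory for such almost minimizers (see \cite[Part III]{Mag}, and \cite{Mor} for the Riemannian setting), we may take $E$ open, with $\partial E$ a $C^{1,\alpha}$ hypersurface outside a compact set $S$ of Hausdorff dimension at most $n-8$. The first variation gives $n'P_0^{1/(n-1)}H=c\chi$ on $\partial E\setminus S$. So $\partial E\setminus S$ is smooth and
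\[
\int_{\partial E\setminus S}H_+\le\frac c{n'}P_0^{1/\gamma}.
\]
If $S$ is empty we take $\Omega=E$.

Otherwise we round off corners. Suppose that the boundaries of two bounded open sets $D_1,D_2$ are smooth outside $D_1\cup D_2$ and meet transversally. Near the edge let $D_i=\{f_i<0\}$, and replace $\min\{f_1,f_2\}$ by $\frac12(f_1+f_2-\varpi(f_1-f_2))$. Here $\varpi$ is smooth and convex, and $\varpi(s)=|s|$ for $|s|\ge\tau$. By transversality the gradient of this function is bounded away from zero, and its Hessian is bounded above, uniformly in $\tau$. The modified part of the boundary has area $O(\tau)$. So we obtain a smooth set $D\supset D_1\cup D_2$ with
\[
\int_{\partial D}H_+\le\int_{\partial D_1\setminus D_2}H_++\int_{\partial D_2\setminus D_1}H_++O(\tau).
\]
Now cover $S$ by finitely many small geodesic balls whose radii $r_i$ make $\sum r_i^{n-2}$ as small as we wish. On the boundary of the $i$-th ball, $\int H_+\le Cr_i^{n-2}$. We round off successively the union of the balls, and then the union of the resulting set with $E$. At each step, transversality is achieved by a small enlargement and Sard's theorem. This gives the required $\Omega\supset E$.
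\end{proof}

\begin{proof}[Proof (of Theorems \ref{th:intrinsic} and \ref{th:main})]
Applying Theorem \ref{th:mink} to the sets of Lemma \ref{lem:test} and letting $\delta\to0$, we get $c\ge(1-k_\infty/\gamma)\I_\infty^{n'}$ for every $c>\I(M)^{n'}$. This is the first inequality of Theorem \ref{th:intrinsic}. The second is contained in Proposition \ref{pr:Iinf}, and together they give \eqref{e:main}. The functional form follows from the coarea formula applied to $h\mathbf 1_\Omega$.
\end{proof}

\begin{proof}[Proof (of Corollary \ref{co:asymp})]
We use Lemma \ref{lem:green}. Let $r=d(o,x)$. The ball $B_{r/2}(x)$ contributes at most $Cr^2\lambda(r/2)$ to $\K(x)$, and this tends to $0$ as $r\to\infty$. Outside this ball $d(x,y)\ge d(o,y)/3$, so the integrand is at most $C\lambda(d(o,y))d(o,y)^{2-n}$. This function is integrable, by a dyadic decomposition. Since $G(x,y)\to0$ as $x\to\infty$ for fixed $y$, dominated convergence gives $\K(x)\to0$.
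\end{proof}

\section{Examples and the proof of Theorem \ref{th:examples}}\label{sec:ex}

\subsection{Proof of (a)}
Let $b=(\beta/\omega_n)^{1/(n-1)}\le1$ and $b(1-k/\gamma)<a<b$. Consider the metric $dr^2+f(r)^2g_{\mathbb S^{n-1}}$, where $f$ is smooth and equal to $r$ near $0$. We take $f$ concave on $[0,1]$, with $f'=a$ on $[1,L]$, convex on $[L,L+1]$, and with $f'=b$ on $[L+1,\infty)$. The asymptotic volume ratio is $\beta$. The Ricci eigenvalues are
\[
-(n-1)\frac{f''}f\qquad\text{and}\qquad-\frac{f''}f+(n-2)\frac{1-(f')^2}{f^2},
\]
so $\Ric_-=(n-1)(f'')_+/f$. The potential $\K$ is radial and non-increasing, and it vanishes at infinity. As $L\to\infty$,
\[
k_\infty=(n-1)\int_L^{L+1}f''(r)f(r)^{n-2}\int_r^\infty f(s)^{1-n}\,ds\,dr\longrightarrow\gamma\,\frac{b-a}b<k.
\]
Meanwhile the isoperimetric quotient of $\{r<L\}$ tends to $n\beta^{1/n}(a/b)^{(n-1)/n}$. It suffices to take $a$ close to $b(1-k/\gamma)$ and $L$ large. \qed

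\subsection{Superposition}
We use the following remark. Let $\{T_j\}$ be a locally finite family of disjoint closed subsets of $\R^n$. Let $g_j$ be a metric which is Euclidean outside $T_j$, and let $\Psi_j\ge0$ be a $C^2$ function with
\begin{equation}\label{e:block}
-\Delta_{g_j}\Psi_j\ge\Ric_-(g_j)+\eps_j\mathbf 1_{T_j},\qquad\eps_j>0.
\end{equation}
Let $g$ be equal to $g_j$ on each $T_j$ and Euclidean elsewhere. Suppose that $\Psi=\sum\Psi_j$ is non-constant, that the series converges in $C^2_{\mathrm{loc}}$, and that
\begin{equation}\label{e:interaction}
\sum_{i\ne j}|\Delta_{g_j}\Psi_i|\le\eps_j\qquad\text{on }T_j,\text{ for every }j.
\end{equation}
Then $-\Delta_g\Psi\ge\Ric_-(g)$. Hence $g$ is non-parabolic and $k_\infty(g)\le\sup\Psi$.

The metrics of (a) with $b=1$ are Euclidean outside a compact set, and both $k_\infty$ and the isoperimetric quotients are scale invariant. So for each $k\in(0,\gamma)$ and $\eps>0$ we have a rotationally symmetric metric $g_0$ on $\R^n$, Euclidean outside the closed unit ball $T_0$, with $k_\infty(g_0)<k$, such that some domain in $T_0$ has isoperimetric quotient at most
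\begin{equation}\label{e:core}
(1+\eps)\,n\omega_n^{1/n}(1-k/\gamma)^{(n-1)/n}.
\end{equation}
Let $\Psi_0$ be the Green potential of $\Ric_-(g_0)+\eps_0\chi$, where $\chi\ge0$ is a radial cut-off function equal to $1$ on $T_0$. For small $\eps_0$, \eqref{e:block} holds and $\sup\Psi_0<k$. Near infinity $\Psi_0$ is a multiple of $|z|^{2-n}$. We call $(g_0,T_0,\Psi_0)$ a \emph{core}.

\subsection{Proof of (c)}
Take a sequence of cores with parameters $k_j\uparrow\gamma$, and translate them to points $z_j$ on a fixed line. Each $\Psi_j$ has supremum less than $\gamma$ and tends to $0$ at infinity with its derivatives. So we can choose the $z_j$ inductively, diverging so fast that $\sum\Psi_j$ converges in $C^2_{\mathrm{loc}}$, \eqref{e:interaction} holds, and $\sup\Psi\le\gamma$. The resulting metric is complete. It is Euclidean on a half-space, so \eqref{e:AVR} holds for some $\beta>0$. By \eqref{e:core} we have $\I=0$, and Theorem \ref{th:main} then forces $k_\infty=\gamma$. \qed

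\subsection{Proof of (b)}
We add thin shortcuts along lines. Shortcuts of a similar kind are known under scalar curvature bounds, \cite{LNN,KX}. For $(x,y)\in\R\times\R^{n-1}$ and $w=w(y)$ consider
\[
g_w=e^{-2w}dx^2+e^{\frac{2w}{n-3}}|dy|^2.
\]
With $\nabla$ and $\Delta_y$ the Euclidean operators in $y$, the formulas for warped products and conformal changes give
\begin{gather}
\Delta_{g_w}=e^{2w}\partial_x^2+e^{-\frac{2w}{n-3}}\Delta_y,\label{e:lap}\\
\Ric=(\Delta_{g_w}w)\,e^{-2w}dx^2-\frac{\Delta_yw}{n-3}|dy|^2-\frac{n-2}{n-3}\,dw\otimes dw.\notag
\end{gather}
Thus $\Ric_-\le e^{-2w/(n-3)}(-\Delta_yw+2|\nabla w|^2)$ wherever $\Delta_yw\le0$.

Fix $0<\delta<k$, and then $0<s\le\frac14$ with $(1+8s\delta)\delta<k$. As $n\ge4$, the function $w_0(y)=(1+|y|^2)^{-s}$ satisfies
\[
-\Delta_yw_0\ge s(1+|y|^2)^{-s-1},\qquad|\nabla w_0|^2\le4s(-\Delta_yw_0).
\]
Let $\xi:\R^{n-1}\to[0,1]$ be smooth, equal to $1$ for $|y|\le\frac12$ and to $0$ for $|y|\ge1$. For $0<\rho<\tau<1$ set
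\[
w=\delta\,w_0(y/\rho)\,\xi(y/\tau),\qquad\Psi_*=(1+8s\delta)\delta\,w_0(y/\rho)+C_0\tau^2w_0(y/\tau).
\]
Both terms of $\Psi_*$ are superharmonic for $g_w$. We fix $C_0=C_0(s,\delta)$ so that $-\Delta_{g_w}$ of the second term is at least $2$ on $T_*=\{|y|\le\tau\}$. On $\{|y|\le\tau/2\}$, $-\Delta_{g_w}$ of the first term is at least $\Ric_-$. On $\{\tau/2\le|y|\le\tau\}$ we have $\Ric_-\le1$ if $\rho$ is small enough in terms of $\tau$. So $(g_w,T_*,\Psi_*)$ satisfies \eqref{e:block} with $\eps_j=1$. As $\tau\to0$, $\sup\Psi_*$ tends to $(1+8s\delta)\delta<k$, and $\Psi_*\to0$ in $C^2(\{|y|\ge1\})$. By \eqref{e:lap}, $\Delta_{g_w}f$ is bounded by a constant times the Euclidean Hessian of $f$, uniformly in $\rho$ and $\tau$.

Now take a core with parameter $k$ and a large radius $R_0$. Choose lines $L_1,L_2,\dots$ whose directions are dense in $\mathbb S^{n-1}$, which have mutual distances at least $2$, and which stay at distance at least $R_0$ from the origin. This can be done inductively, by projecting the previous lines orthogonally to the new direction. Along $L_j$ place a copy of $(g_w,T_*,\Psi_*)$ with parameter $\tau_j$. If $R_0$ is large and $\sum_j\|\Psi_j\|_{C^2(\{d(\cdot,L_j)\ge1\})}$ and $\sup_j\tau_j$ are small, then \eqref{e:interaction} holds and $\sup\Psi\le k$. The resulting metric $g$ is bi-Lipschitz to the Euclidean one, it has $k_\infty\le k$, and $\I$ is bounded by \eqref{e:core}.

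Along each $L_j$ lengths are multiplied by $e^{-\delta}$. For any $\vartheta>0$, finitely many of the directions are $\vartheta$-dense. Travelling along the corresponding lines gives $d_g(0,z)\le(e^{-\delta}+C\vartheta)|z|+C_\vartheta$. Outside $T_0$ the volume form of $g$ is at least the Euclidean one. Therefore \eqref{e:AVR} holds with $\beta=\omega_ne^{n\delta}$, and \eqref{e:core} becomes
\[
\I\le(1+\eps)\,n\beta^{1/n}(1-k/\gamma)^{(n-1)/n}e^{-\delta}.
\]
Since $\eps>0$ and $\delta<k$ are arbitrary, (b) follows. \qed

\section{Estimates on the weighted $p$-capacitary potentials}\label{sec:pot}

In this section we prove Proposition \ref{pr:pot}. The use of a Moser iteration which is uniform as $p\to1$ is modelled on \cite{MRS}. Put $\kappa=\frac n{n-p}\le\frac{12}7$. Since $\I(M)>0$, we have the Sobolev inequality
\begin{equation}\label{e:sobp}
\|f\|_{\kappa p}\le C\|\nabla f\|_p,\qquad f\in C_c^\infty(M).
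\end{equation}
Let $v\in L^{\kappa p}$ minimize $\int e^{-\psi}|\nabla v|^p$ in the completion of $C_c^\infty(M)$ for the norm $\|\nabla\cdot\|_p$, under the constraint $v=1$ on $\Omega$. By truncation $0\le v\le1$. Outside $\overline\Omega$, $v$ is $p$-harmonic for the metric $g_p=e^{-2\psi/(n-p)}g$. By the standard theory \cite{Lie,To}, $v$ is positive, $C^{1,\alpha}$ up to $\Sigma$, and smooth where its gradient does not vanish. The function $t=-q\log v$ solves \eqref{e:eq}.

\emph{A mean value inequality.} Let $\lambda\ge2$, and let $\xi\ge0$ be Lipschitz with compact support in $M\setminus\overline\Omega$. Testing \eqref{e:eq} with $\xi^pe^{-(\lambda-1)t}$ and using H\"older's inequality, we get
\[
\int e^{-\psi}\xi^pe^{-\lambda t}\sigma^p\le\left(\frac p{\lambda-1}\right)^p\int e^{-\psi}e^{-\lambda t}|\nabla\xi|^p.
\]
Thus \eqref{e:sobp}, applied to $\xi e^{-\lambda t/p}$, gives
\[
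\left(\int\xi^{\kappa p}e^{-\kappa\lambda t}\right)^{1/\kappa}\le C\int e^{-\lambda t}|\nabla\xi|^p,
\]
with $C$ independent of $\lambda$. We iterate with exponents $\kappa^j\lambda$ on balls of radii $2^{-j}r$. Since $\kappa\ge n'$ and $p\sum_{j\ge0}\kappa^{-j}=n$, we obtain
\begin{equation}\label{e:mvi}
e^{-\lambda t(x)}\le Cr^{-n}\int_{B_r(x)}e^{-\lambda t}\qquad\text{whenever }B_r(x)\cap\overline\Omega=\emptyset.
\end{equation}
The choice $\lambda=\kappa p/q$ shows that $v\to0$ at infinity, so $t$ is proper. All the components of $M\setminus\overline\Omega$ are unbounded. Hence the strong maximum principle and the Hopf lemma \cite{To} give $t>0$ outside $\overline\Omega$ and $\sigma>0$ on $\Sigma$. In particular $t$ is smooth up to $\Sigma$.

\emph{Proof of (a).} Let $d=d(\cdot,\Omega)$, which is smooth on a collar $\{0\le d\le d_0\}$ of $\Sigma$. Let $\Lambda=1+d_0\sup|\Delta d-\langle\nabla\psi,\nabla d\rangle|$, the supremum being taken over the collar. A direct computation shows that $\underline v=(1-d/d_0)^{\Lambda/q}$ satisfies $\dv(e^{-\psi}|\nabla\underline v|^{p-2}\nabla\underline v)\ge0$ there. By comparison $v\ge\underline v$, that is,
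\begin{equation}\label{e:barrier}
t\le-\Lambda\log(1-d/d_0)\qquad\text{on the collar}.
\end{equation}
So $\sigma\le\Lambda/d_0$ on $\Sigma$.

\emph{Proof of (b).} It is enough to consider continuous $\zeta$. Multiply \eqref{e:eq} by $\int_t^\infty\zeta(s)e^sds$ and integrate by parts on $M\setminus\overline\Omega$.

\emph{Proof of (c).} Applying \eqref{e:sobp} to $\min\{1,(s+1-t)_+\}$ and using (a) and (b), we get $\vol(\{t\le s\})\le Ce^{\kappa s}$. As $\kappa\le\frac{12}7<2$, for every integer $j\ge0$
\[
\int_{\{t>j\}}e^{-2t}\le Ce^{(\kappa-2)j}.
\]
Let $R_j=\max\{d(o,x):t(x)\le j\}$, and let $x$ realize $R_{j+1}$. If $r=R_{j+1}-R_j>0$, then $t>j$ on $B_r(x)$, and \eqref{e:mvi} with $\lambda=2$ gives
\[
e^{-2(j+1)}\le Cr^{-n}e^{(\kappa-2)j}.
\]
Hence $R_{j+1}-R_j\le Ce^{j/(n-p)}$. Since $R_0$ does not depend on $p$, summing over $j$ proves (c).

\emph{Proof of (d).} By (c) and \eqref{e:barrier}, the set $\{1\le t\le T\}$ lies in a compact subset of $M\setminus\overline\Omega$ independent of $p$. On compact sets the metrics $g_p$ are uniformly equivalent to $g$ and have uniformly bounded curvature. We can therefore use the estimate of Kotschwar and Ni \cite[Theorem 1.1]{KN}. It states that if $v>0$ is $p$-harmonic on a ball of radius $r$ whose sectional curvatures are at least $-K^2$, then $(p-1)|\nabla\log v|$ is bounded on the concentric ball of radius $r/2$ by a constant depending on $n,p,K,r$, which stays bounded as $p\to1$. This gives (d) and ends the proof of Proposition \ref{pr:pot}. \qed

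\end{document}
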